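\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\DThat}{\widehat{\mathsf{DT}}}
\newcommand{\fiber}{\mathsf{fib}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\blambda}{\boldsymbol{\lambda}}
\newcommand{\bx}{\square}
\newcommand{\half}{\frac{1}{2}}
\renewcommand{\emptyset}{\varnothing}

\title[DT invariants of local elliptic surfaces via a single trace]
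{Donaldson-Thomas invariants of local elliptic surfaces via a single trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the product formulas of Bryan and Kool for the
Euler characteristics of Hilbert schemes of curves on a local elliptic
surface. Every fiber, smooth or nodal, with or without the section, is
handled by one computation: the trace, on a polynomial ring, of a
translation followed by multiplication by an exponential. The closed
formula for the topological vertex, its trace identities, the
Bloch-Okounkov theorem, and wall-crossing are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a smooth complex projective surface with an elliptic
fibration $\pi:S\to B$, and fix a section, also denoted $B\subset S$.
Throughout, the fibration is not a product, and each singular fiber is
an irreducible rational curve with one node. The class of a fiber is
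$F$.

We count curves on the Calabi-Yau threefold $X=\Tot(K_S)$. For
$\beta\in H_2(S,\ZZ)$, let $\Hilb^{\beta,n}(X)$ parameterize the proper
subschemes $Z\subset X$ of dimension at most one with $[Z]=\beta$ and
$\chi(\O_Z)=n$. The topological Euler characteristics of these schemes
are the unweighted Donaldson-Thomas invariants of $X$. We collect them
in two partition functions,
\begin{align*}
\DThat(X)&=\sum_{d\geq0}\sum_{n\in\ZZ}
 e\big(\Hilb^{B+dF,n}(X)\big)\,p^nq^d,\\
\DThat_{\fiber}(X)&=\sum_{d\geq0}\sum_{n\in\ZZ}
 e\big(\Hilb^{dF,n}(X)\big)\,p^nq^d .
\end{align*}
Put $M(p,q)=\prod_{m\geq1}(1-p^mq)^{-m}$ and $M(p)=M(p,1)$. The purpose
of this paper is to give a simpler proof of the main theorem of
\cite{BK}.

\begin{theorem}[Bryan-Kool]\label{thm: main}
We have
\begin{align*}
\DThat(X)&=\left\{M(p)\prod_{d\geq1}\frac{M(p,q^d)}{1-q^d}\right\}^{e(S)}
\left\{\frac{1}{p^{\half}-p^{-\half}}\prod_{d\geq1}
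\frac{1-q^d}{(1-pq^d)(1-p^{-1}q^d)}\right\}^{e(B)},\\
\DThat_{\fiber}(X)&=\left\{M(p)\prod_{d\geq1}M(p,q^d)\right\}^{e(S)}
\left\{\prod_{d\geq1}\frac{1}{1-q^d}\right\}^{e(B)}.
\end{align*}
\end{theorem}

The second formula goes back to a wall-crossing computation of Toda
\cite[Thm~6.9]{Toda}. Dividing the first formula by the second gives the
connected series.

\begin{corollary}
With
$\Theta=(p^{\half}-p^{-\half})\prod_{d\geq1}
(1-pq^d)(1-p^{-1}q^d)(1-q^d)^{-2}$, we have
\[
\frac{\DThat(X)}{\DThat_{\fiber}(X)}
=\Theta^{-e(B)}\prod_{d\geq1}(1-q^d)^{-e(S)}.
\]
\end{corollary}

For a K3 surface this is the Euler characteristic version of the
Katz-Klemm-Vafa formula in the classes $B+dF$.\footnote{Assuming a
conjecture, Bryan and Kool also compare these series with their Behrend
function weighted versions. That is a separate statement, which we do
not treat.} For projective elliptic Calabi-Yau threefolds, Oberdieck and
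Shen \cite{OS} explain the appearance of Jacobi forms by derived
equivalences and wall-crossing.

The only earlier proof of the first formula that we know is the original
one. In it, a stratification of Quot schemes expresses $\DThat(X)$ and
$\DThat_{\fiber}(X)$ in terms of the topological vertex, and the
resulting sums are evaluated by three identities of Bryan, Kool, and
Young \cite{BKY}. These identities rest on the
Okounkov-Reshetikhin-Vafa formula for the vertex \cite{ORV}, and each
has its own proof. The first uses a summation of skew Schur functions.
The second uses the Bloch-Okounkov theorem \cite{BO}. The third uses
that theorem again, together with fermionic operators and two infinite
sequences of cyclic permutations under a trace.

Here one computation replaces all of this, and the two formulas are
proved together. The steps are these:
\begin{itemize}
\item A $\CC^*$-invariant subscheme of $X$ is a chain of ideal sheaves
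on $S$ (Section~\ref{sec: chains}). Counting chains one fiber of $\pi$
at a time, we find that each fiber contributes a sum over a single
partition (Section~\ref{sec: base}).
\item In that sum, a node contributes a diagonal entry of an operator
$\V$ on symmetric functions, and the section contributes a ratio of two
entries of the \emph{same} operator. The ratio is an eigenvalue of a
second operator $\E$, so the sum is a trace. We need no closed formula
for any of the entries (Section~\ref{sec: operators}).
\item On polynomials in the power sums, the operators in question come
from a translation followed by multiplication by an exponential. The
trace therefore reduces to a binomial sum in one variable
(Section~\ref{sec: trace}).
\end{itemize}
Besides standard facts about Euler characteristics and elliptic
surfaces, we use only the definition of Schur functions, the Pieri and
branching rules, and the Jacobi triple product identity.

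\subsection{Acknowledgments}
The tools have earlier sources; our contribution is the shorter route
through them. The geometric strategy, which combines $\CC^*$-localization
with symmetric products and formally local torus actions, is that of
Bryan and Kool \cite{BK}. Both lemmas of the appendix have counterparts
there, and chains of ideals are used in \cite{BK,KT}. Slicing plane
partitions along diagonals is due to Okounkov and Reshetikhin
\cite{OR,ORV}. The ideas of reading the sums as traces and of ending
with the constant term of a theta function come from \cite{BKY}.

The operator $\E$ is the Schur case of Macdonald's operator, in the form
found by Garsia-Haiman \cite{GH} and Lascoux-Thibon \cite{LT}.
Equation~\eqref{eqn: intertwine} is an instance of the shift symmetry of
Nakatsu and Takasaki \cite{NT}. The trace formula of
Lemma~\ref{lem: trace} is well known. Cheng and Wang \cite[\S4.1]{CW}
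apply it to Macdonald's operator and recover the Bloch-Okounkov
one-point function, and Koshida \cite{Koshida} applies it to observables
of periodic Macdonald processes. These two papers are the closest to
Section~\ref{sec: trace}. We prove everything that we need from the
works named in this subsection.

\section{Notation and conventions}\label{sec: notation}

Fix $\delta\in\{0,1\}$ and let $\DThat_\delta$ be the partition function
of the classes $\delta B+dF$. Thus $\DThat_0=\DThat_{\fiber}(X)$ and
$\DThat_1=\DThat(X)$. We work with power series in $q$ over the field
$R=\QQ(\!(p)\!)$.

The Euler characteristic of the fiber $F_b=\pi^{-1}(b)$ equals its number
of nodes, which is $0$ or $1$. In particular there are $e(S)$ singular
fibers. We have $F^2=K_S\cdot F=0$. Since $B\cdot F=1$, the section meets
each fiber transversally at one smooth point.

The Euler characteristic is additive and multiplicative, and it is
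preserved by bijective morphisms and by passing to the fixed locus of a
torus action \cite{BB}. For a constructible function $f$ on a variety
$Y$, we put
\[
\int_Yf\,de=\sum_c e\big(f^{-1}(c)\big)\,c
\qquad\text{or}\qquad
\prod_{y\in Y}f(y)^{de}=\prod_c c^{\,e(f^{-1}(c))},
\]
according as the values of $f$ lie in an additive or a multiplicative
abelian group. Both can be computed by first integrating over the fibers
of a morphism \cite{MacPherson}.

A partition $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ has size
$|\lambda|$, conjugate $\lambda'$, and length
$\ell(\lambda)=\lambda'_1$. We write $\emptyset$ and $\bx$ for the
partitions of $0$ and $1$.

\begin{definition}
A \textbf{plane partition of type $(\lambda,\mu)$} is an array of
integers $(h_{ij})_{i,j\geq1}$, weakly decreasing in each index, such
that $h_{ij}\geq\max(\lambda_i,\mu_j)$, with equality for all but
finitely many $(i,j)$. Summing over all such arrays, we set
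\[
N_{\lambda\mu}=\sum_hp^{|h|}\in1+p\,\ZZ[[p]],
\qquad\text{where}\quad
|h|=\sum_{i,j}\big(h_{ij}-\max(\lambda_i,\mu_j)\big).
\]
\end{definition}

\section{Reduction to chains of ideals}\label{sec: chains}

The torus $\CC^*$ scales the fibers of $X\to S$, so it suffices to count
invariant subschemes. An invariant ideal is a graded ideal
\[
\bigoplus_{k\geq1}I_k\otimes K_S^{1-k}\ \subset\
\bigoplus_{k\geq1}K_S^{1-k},
\]
that is, a chain $I_1\subset I_2\subset\cdots$ of ideal sheaves on $S$.
The corresponding subscheme $Z$ is proper of dimension at most one
exactly when $I_1\neq0$ and $I_k=\O_S$ for $k\gg0$.

There is a unique factorization $I_k=J_k(-D_k)$, where $D_k$ is an
effective divisor and $J_k$ is an ideal sheaf of finite colength $n_k$.
We have $D_1\geq D_2\geq\cdots$ and $[Z]=\sum_k[D_k]$. If
$[Z]=\delta B+dF$, then Lemma~\ref{lem: divisors}, applied to
$\sum_kD_k$, gives
\[
D_1=\delta B+\pi^*A_1,\qquad D_k=\pi^*A_k\quad(k\geq2),
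\]
for effective divisors $A_1\geq A_2\geq\cdots$ on $B$ of total degree
$d$. We record these divisors by a collection of partitions
$\blambda=(\lambda^b)_{b\in B}$, almost all empty: the multiplicity of
$b$ in $A_k$ is $(\lambda^b)'_k$.

For a line bundle $L$, Riemann-Roch gives
$\chi(L|_D)=D\cdot L-\half D\cdot(D+K_S)$. Hence
$\chi(\O_{D_1})=\delta\big(\half e(B)-\deg A_1\big)$, while
$\chi(K_S^{1-k}|_{D_k})=0$ for $k\geq2$. The sequences
\begin{equation}\label{eqn: sequence}
0\to(\O_S/J_k)(-D_k)\to\O_S/I_k\to\O_{D_k}\to0
\end{equation}
now show that
\begin{equation}\label{eqn: chi}
d=\sum_b|\lambda^b|,\qquad
\chi(\O_Z)=\frac{\delta\,e(B)}{2}-\delta\sum_b\ell(\lambda^b)+\sum_kn_k .
\end{equation}

For fixed numbers $\deg A_k$ and $n_k$, the conditions
$I_k\subset I_{k+1}$ define a closed subset of
$\prod_k\Sym^{\deg A_k}(B)\times\Hilb^{n_k}(S)$. By
\eqref{eqn: sequence}, the subschemes $Z$ form a flat family over it. A
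finite disjoint union of these varieties thus maps bijectively onto each
fixed locus $\Hilb^{\delta B+dF,n}(X)^{\CC^*}$, and we may compute
$\DThat_\delta$ on them.

Let $H^n_{\blambda}$ be the variety of chains with given $\blambda$ and
with $\sum_kn_k=n$. For $x\in S$, let
$H^n_{\blambda,x}\subset H^n_{\blambda}$ be the locus where every
$\O_S/J_k$ is supported at $x$.

\begin{lemma}\label{lem: local}
Let $\lambda=\lambda^{\pi(x)}$. Then
$\sum_ne(H^n_{\blambda,x})\,p^n=N_{\lambda\mu}$, where
\[
\mu=\begin{cases}
\lambda&\text{if $x$ is a node of its fiber,}\\
\bx&\text{if $\delta=1$ and $x\in B$,}\\
\emptyset&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
In each case there are formal coordinates $u,v$ at $x$ in which $D_k$
has equation $u^{\lambda'_k}v^{\mu'_k}=0$ for all $k$. Scaling $u$ and
$v$ gives an action of $(\CC^*)^2$ on $H^n_{\blambda,x}$, which is
algebraic because every $J_k$ contains $(u,v)^n$. The fixed points are
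the chains of monomial ideals. Such a chain is equivalent to the weakly
decreasing array
\[
h_{ij}=\#\{k: u^{i-1}v^{j-1}\notin I_k\}.
\]
The chain $\O_S(-D_k)$ has the array $\max(\lambda_i,\mu_j)$. So the
fixed points are the plane partitions of type $(\lambda,\mu)$ with
$|h|=n$.
\end{proof}

\section{Push-forward to the base curve}\label{sec: base}

The following series is the contribution of a fiber with
$\epsilon\in\{0,1\}$ nodes:
\[
W_{\delta\epsilon}=\sum_\lambda q^{|\lambda|}\,w_{\delta\epsilon}(\lambda),
\qquad
w_{\delta\epsilon}(\lambda)=
\left(p^{-\ell(\lambda)}\frac{N_{\lambda\bx}}{N_{\lambda\emptyset}}
\right)^{\delta}N_{\lambda\lambda}^{\,\epsilon}.
\]

\begin{proposition}\label{prop: base}
We have
\[
\DThat_\delta=\big(p^{\delta/2}\,W_{\delta0}\big)^{e(B)}
\big(W_{\delta1}/W_{\delta0}\big)^{e(S)}.
\]
\end{proposition}

\begin{proof}
First fix $\blambda$. Map $H^n_{\blambda}$ to $\Sym^n(S)$ by adding the
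zero-cycles of the sheaves $\O_S/J_k$. Inclusions of ideal sheaves are
tested on stalks, so $\prod_xH^{n_x}_{\blambda,x}$ maps bijectively onto
the fiber over $\sum n_xx$. By Lemma~\ref{lem: sym},
\[
\sum_ne(H^n_{\blambda})\,p^n
=\prod_{x\in S}\Big(\sum_ne(H^n_{\blambda,x})\,p^n\Big)^{de}.
\]
We evaluate this product on one fiber $F_b$ at a time. Write
$\lambda=\lambda^b$ and $\epsilon=e(F_b)$. The fiber has $\epsilon$
points of the first kind in Lemma~\ref{lem: local} and $\delta$ points
of the second kind, so the remaining points form a set of Euler
characteristic $-\delta$. Thus $F_b$ contributes
$N_{\lambda\lambda}^{\epsilon}N_{\lambda\bx}^{\delta}
N_{\lambda\emptyset}^{-\delta}$.

Put $w_b=w_{\delta,e(F_b)}$. By \eqref{eqn: chi}, the chains with the
given $\blambda$, weighted by $p^{\chi(\O_Z)}$, have total Euler
characteristic
\[
p^{\delta e(B)/2}\prod_{b\in B}w_b(\lambda^b)^{de}
=C\prod_{b:\,\lambda^b\neq\emptyset}\frac{w_b(\lambda^b)}{w_b(\emptyset)},
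\qquad
C=p^{\delta e(B)/2}\prod_{b\in B}w_b(\emptyset)^{de}.
\]

Now let $\blambda$ vary, and map a chain to $\sum_kA_k\in\Sym^d(B)$. In
the fiber over $\sum a_bb$, the $\lambda^b$ run independently over the
partitions of the $a_b$. A second application of Lemma~\ref{lem: sym}
gives
\[
\DThat_\delta
=C\prod_{b\in B}\Big(\sum_\lambda q^{|\lambda|}
 \frac{w_b(\lambda)}{w_b(\emptyset)}\Big)^{de}
=p^{\delta e(B)/2}\,W_{\delta0}^{\,e(B)-e(S)}\,W_{\delta1}^{\,e(S)}.
\qedhere
\]
\end{proof}

\section{Reduction to a trace}\label{sec: operators}

In this section we write $W_{\delta\epsilon}$ as the trace of an
operator on symmetric functions.

\subsection{The operators $\V$ and $\E$}

Let $\Lambda=R[y_1,y_2,\dots]$ be the ring of symmetric functions in
$x_1,x_2,\dots$, where $y_n=\sum_ix_i^n$ has degree $n$. The Schur
functions $s_\lambda$ form a homogeneous basis, with $s_\emptyset=1$ and
$s_\bx=y_1$. By an operator we mean a linear map $\mathsf A$ from
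$\Lambda$ to its completion by degree. We write $\mathsf A(\lambda,\mu)$
for the coefficient of $s_\lambda$ in $\mathsf As_\mu$, and we put
\[
\tr_q\mathsf A=\sum_\lambda q^{|\lambda|}\,\mathsf A(\lambda,\lambda).
\]
This trace can be computed in any homogeneous basis.

For $\alpha\in R[z,z^{-1}]$, let $\alpha^{(n)}=\alpha(p^n,z^n)$. Given two
such elements $\alpha,\beta$, define an operator with coefficients in
$R[z,z^{-1}]$ by
\[
\Gamma(\alpha,\beta)f
=\exp\Big(\sum_{n\geq1}\frac{\alpha^{(n)}y_n}{n}\Big)\,
f\big(y_1+\beta^{(1)},\,y_2+\beta^{(2)},\dots\big).
\]
Translating an exponential multiplies it by a scalar, so
\begin{equation}\label{eqn: product}
\Gamma(\alpha,\beta)\,\Gamma(\tilde\alpha,\tilde\beta)
=\exp\Big(\sum_{n\geq1}\frac{(\tilde\alpha\beta)^{(n)}}{n}\Big)\,
\Gamma(\alpha+\tilde\alpha,\beta+\tilde\beta).
\end{equation}
Whenever we use this rule, the sums involved converge either as series
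in $p$ or as series in $z^{-1}$.

We need the parameters
\[
\alpha_\V=\frac{p}{1-p},\quad\beta_\V=\frac{1}{1-p},\qquad
\alpha_\E=(p-1)z,\quad\beta_\E=(1-p^{-1})z^{-1},
\]
whose products are
\begin{equation}\label{eqn: four products}
\alpha_\V\beta_\V=\sum_{m\geq1}mp^m,\quad
\alpha_\E\beta_\E=p-2+p^{-1},\quad
\alpha_\E\beta_\V=-z,\quad
\alpha_\V\beta_\E=-z^{-1}.
\end{equation}
Writing $[z^0]$ for the constant term in $z$, we define
\[
\V=\Gamma(0,\beta_\V)\,\Gamma(\alpha_\V,0),\qquad
\E=\frac{1}{1-p}\,[z^0]\,\Gamma(\alpha_\E,\beta_\E).
\]
The coefficient of $z^k$ in $\Gamma(\alpha_\E,\beta_\E)$ raises degrees
by $k$. Hence $\E$ preserves degrees and extends to the completion of
$\Lambda$. For $\delta,\epsilon\in\{0,1\}$, equations
\eqref{eqn: product} and \eqref{eqn: four products} give
\begin{equation}\label{eqn: EV}
\E^\delta\V^\epsilon=\frac{M(p)^\epsilon}{(1-p)^\delta}\,
[z^0]\,(1-z^{-1})^{\delta\epsilon}\,
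\Gamma(\delta\alpha_\E+\epsilon\alpha_\V,\
\delta\beta_\E+\epsilon\beta_\V).
\end{equation}

\begin{proposition}\label{prop: W is a trace}
We have $W_{\delta\epsilon}=\tr_q(\E^\delta\V^\epsilon)$.
\end{proposition}

This follows at once from Lemmas~\ref{lem: V} and~\ref{lem: E} below,
which show that the diagonal entries of $\E^\delta\V^\epsilon$ are the
$w_{\delta\epsilon}(\lambda)$.

\subsection{The entries of $\V$}

Write $\nu\succ\mu$ if $\nu_1\geq\mu_1\geq\nu_2\geq\mu_2\geq\cdots$. If
$t$ is a power of $p$, then $\Gamma(t,0)$ is multiplication by
$\prod_i(1-tx_i)^{-1}$, and $\Gamma(0,t)$ adjoins $t$ to the variables
$x_i$. The Pieri and branching rules \cite[\S I.5]{Macdonald} state that
\begin{equation}\label{eqn: Pieri}
\Gamma(t,0)s_\mu=\sum_{\nu\succ\mu}t^{|\nu|-|\mu|}s_\nu,\qquad
\Gamma(0,t)s_\nu=\sum_{\mu\prec\nu}t^{|\nu|-|\mu|}s_\mu .
\end{equation}

\begin{lemma}\label{lem: V}
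The entries of $\V$ are non-zero, and
\[
\V(\lambda,\lambda)=N_{\lambda\lambda},\qquad
\frac{\V(\lambda,\bx)}{\V(\lambda,\emptyset)}
=p^{-\ell(\lambda)}\frac{N_{\lambda\bx}}{N_{\lambda\emptyset}}.
\]
\end{lemma}

\begin{proof}
We have
$\V=\cdots\Gamma(0,p)\,\Gamma(0,1)\,\Gamma(p,0)\,\Gamma(p^2,0)\cdots$.
By \eqref{eqn: Pieri}, $\V(\lambda,\mu)$ is a sum over sequences of
partitions
\[
\cdots\prec\nu^{-2}\prec\nu^{-1}\prec\nu^0\succ\nu^1\succ\nu^2\succ\cdots
\]
with $\nu^k=\mu$ for $k\ll0$ and $\nu^k=\lambda$ for $k\gg0$. Each
sequence contributes $p$ to the power
\begin{multline*}
\sum_{k\geq1}k\big(|\nu^{1-k}|-|\nu^{-k}|\big)
+\sum_{k\geq0}k\big(|\nu^k|-|\nu^{k+1}|\big)\\
=\sum_{k\leq0}\big(|\nu^k|-|\mu|\big)+\sum_{k>0}\big(|\nu^k|-|\lambda|\big).
\end{multline*}
Write the $\nu^k$ along the diagonals of an array, so that
$h_{ij}=\nu^{\,j-i}_{\min(i,j)}$. The interlacing conditions say that $h$
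is weakly decreasing in each index, and the conditions for $|k|\gg0$ then
say that $h$ has type $(\lambda,\mu)$. The exponent above equals
\[
\sum_{i\geq j}(h_{ij}-\mu_j)+\sum_{i<j}(h_{ij}-\lambda_i)
=|h|+c(\lambda,\mu),
\]
where
\[
c(\lambda,\mu)=\sum_{i\geq j}\max(\lambda_i-\mu_j,0)
+\sum_{i<j}\max(\mu_j-\lambda_i,0).
\]
Therefore $\V(\lambda,\mu)=p^{c(\lambda,\mu)}N_{\lambda\mu}$. Every term
of $c(\lambda,\lambda)$ vanishes. Changing $\mu$ from $\emptyset$ to
$\bx$ lowers by one each term with $j=1$ and $\lambda_i>0$, and changes
no other term. So $c(\lambda,\bx)=c(\lambda,\emptyset)-\ell(\lambda)$.
\end{proof}

\subsection{The eigenvalues of $\E$}

\begin{lemma}\label{lem: E}
We have
$\displaystyle\E s_\lambda
=\frac{\V(\lambda,\bx)}{\V(\lambda,\emptyset)}\,s_\lambda$.
\end{lemma}

\begin{proof}
We first show that $s_\lambda$ is an eigenvector. Since $\E$ preserves
degrees, we may check this in $m\geq|\lambda|$ variables
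$x_1,\dots,x_m$. There $\Gamma(\alpha_\E,\beta_\E)s_\lambda$ is the
Laurent expansion at $z=0$ of the rational function
\[
\Phi(z)=\prod_{j=1}^m\frac{1-zx_j}{1-pzx_j}\cdot
s_\lambda\big|_{y_n\mapsto y_n+z^{-n}-(pz)^{-n}} .
\]
We have $\Phi(\infty)=p^{-m}s_\lambda$. Away from $z=0$, the only poles
are simple ones at $z=1/(px_i)$. At such a point the substitution is
$y_n\mapsto y_n+(px_i)^n-x_i^n$, which is the map $T_i$ replacing $x_i$
by $px_i$. With $\Delta=\prod_{i<j}(x_i-x_j)$, the residue theorem for
$\Phi(z)\,dz/z$ gives
\begin{align*}
[z^0]\,\Phi
&=p^{-m}s_\lambda+(1-p^{-1})\sum_i\prod_{j\neq i}
\frac{px_i-x_j}{p(x_i-x_j)}\,T_is_\lambda\\
&=p^{-m}s_\lambda+\frac{(p-1)p^{-m}}{\Delta}\sum_iT_i(\Delta s_\lambda).
\end{align*}
By definition $\Delta s_\lambda=\det\big(x_i^{\lambda_j+m-j}\big)$, and
$\sum_iT_i$ multiplies every monomial of this determinant by the same
scalar $\sum_jp^{\lambda_j+m-j}$. So $s_\lambda$ is an eigenvector of
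$\E$.

To identify the eigenvalue, apply \eqref{eqn: EV} to $s_\emptyset=1$:
\begin{equation}\label{eqn: intertwine}
\begin{split}
\E\V s_\emptyset
&=\frac{1}{1-p}\,[z^0]\,(1-z^{-1})\big(1+(p-1)y_1z+O(z^2)\big)\,
\V s_\emptyset\\
&=\Big(y_1+\frac{1}{1-p}\Big)\V s_\emptyset=\V s_\bx .
\end{split}
\end{equation}
The last equality holds because $\V=M(p)\,\Gamma(\alpha_\V,\beta_\V)$.
Now compare the coefficients of $s_\lambda$ on the two sides.
\end{proof}

\section{Computing the trace}\label{sec: trace}

We now leave the Schur basis and take the trace on monomials in the
$y_n$.

\begin{lemma}\label{lem: trace}
If $\alpha\beta=\sum_{i,j}c_{ij}\,p^iz^j$ with $c_{ij}\in\ZZ$, then
\[
\tr_q\Gamma(\alpha,\beta)=\prod_{d\geq1}\frac{1}{1-q^d}
\prod_{i,j}\big(1-p^iz^jq^d\big)^{-c_{ij}}.
\]
\end{lemma}

\begin{proof}
For one variable $y$, the coefficient of $y^m$ in $e^{ay}(y+b)^m$ is
$\sum_k\binom mk(ab)^k/k!$, and
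\[
\sum_{m,k\geq0}t^m\binom mk\frac{(ab)^k}{k!}
=\sum_{k\geq0}\frac{t^k}{(1-t)^{k+1}}\frac{(ab)^k}{k!}
=\frac{1}{1-t}\exp\Big(\frac{ab\,t}{1-t}\Big).
\]
The operator $\Gamma(\alpha,\beta)$ acts on each $y_n$ separately. Its
trace is therefore the product over $n$ of this expression, with $t=q^n$
and $ab=(\alpha\beta)^{(n)}/n$. Finally,
\[
\sum_{n\geq1}\frac{(\alpha\beta)^{(n)}}{n}\frac{q^n}{1-q^n}
=-\sum_{d\geq1}\sum_{i,j}c_{ij}\log\big(1-p^iz^jq^d\big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm: main}}

By \eqref{eqn: four products}, the two parameters of $\Gamma$ in
\eqref{eqn: EV} have product
\[
\delta\,(p-2+p^{-1})+\epsilon\sum_{m\geq1}mp^m
-\delta\epsilon\,(z+z^{-1}).
\]
So Proposition~\ref{prop: W is a trace} and Lemma~\ref{lem: trace} give
\begin{align*}
W_{\delta\epsilon}
&=\frac{M(p)^\epsilon}{(1-p)^\delta}\prod_{d\geq1}
\frac{M(p,q^d)^\epsilon}{1-q^d}
\left(\frac{(1-q^d)^2}{(1-pq^d)(1-p^{-1}q^d)}\right)^{\delta}\\
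&\qquad\cdot[z^0]\prod_{d\geq1}
\big((1-zq^d)(1-z^{-1}q^{d-1})\big)^{\delta\epsilon}.
\end{align*}
The constant term in the second line is
$\prod_{d\geq1}(1-q^d)^{-\delta\epsilon}$, by the Jacobi triple product
identity
\[
\prod_{d\geq1}(1-q^d)(1-zq^d)(1-z^{-1}q^{d-1})
=\sum_{k\in\ZZ}(-z)^kq^{k(k+1)/2}.
\]
We conclude that
\begin{gather*}
W_{00}=\prod_{d\geq1}\frac{1}{1-q^d},\qquad
p^{\half}W_{10}=\frac{-1}{p^{\half}-p^{-\half}}\prod_{d\geq1}
\frac{1-q^d}{(1-pq^d)(1-p^{-1}q^d)},\\
\frac{W_{\delta1}}{W_{\delta0}}
=M(p)\prod_{d\geq1}\frac{M(p,q^d)}{(1-q^d)^\delta}.
\end{gather*}
Insert these into Proposition~\ref{prop: base}. The sign disappears
because $e(B)$ is even, and the cases $\delta=1$ and $\delta=0$ are the
two formulas of the theorem.\qed

\appendix
\section{Two standard facts}

\subsection{Divisors on the elliptic surface}

\begin{lemma}\label{lem: divisors}
For $\delta\in\{0,1\}$, every effective divisor $D$ on $S$ of class
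$\delta B+dF$ equals $\delta B+\pi^*A$ for an effective divisor $A$ of
degree $d$ on $B$.
\end{lemma}

\begin{proof}
If $\delta=0$, then $D\cdot F=0$, so every component of $D$ lies in a
fiber. The claim follows because the fibers are reduced and irreducible.

Let $\delta=1$. Since the fibration is not a product,
$\pi^*:\operatorname{Pic}^0(B)\to\operatorname{Pic}^0(S)$ is an
isomorphism \cite[VII.1.1]{Miranda}. Hence $\O_S(D-B)$ is pulled back
from the base. On a general fiber, $D$ and $B$ thus cut out linearly
equivalent points, and on a curve of genus one such points coincide. So
$D$ contains $B$, and the first case applies to $D-B$.
\end{proof}

\subsection{Integration over symmetric products}

\begin{lemma}\label{lem: sym}
Let $Y$ be a quasi-projective variety and $K$ a field of characteristic
zero. Let $y\mapsto f_y=\sum_nf_{y,n}t^n$ be a constructible function
from $Y$ to $1+tK[[t]]$. Writing zero-cycles on $Y$ as $\sum n_yy$, we
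have
\[
\sum_{n\geq0}t^n\int_{\Sym^n(Y)}\prod_yf_{y,n_y}\,de
=\prod_{y\in Y}f_y^{\,de}.
\]
\end{lemma}

\begin{proof}
Both sides are multiplicative when $Y$ is cut into locally closed
pieces, so we may assume that $f_y=f$ is constant. Let $\Conf_k(Y)$ be
the space of ordered $k$-tuples of distinct points. Forgetting one point
at a time shows that $e(\Conf_k(Y))=k!\binom{e(Y)}{k}$. The cycles
supported at exactly $k$ points form the quotient of
$\Conf_k(Y)\times\ZZ_{>0}^k$ by a free action of the symmetric group.
The left side is therefore
$\sum_k\binom{e(Y)}{k}(f-1)^k=f^{e(Y)}$.
\end{proof}

\end{document}
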